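\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Real}{\mathbb{R}}

\begin{document}

\title{A Short Proof of the Density Formula for Range Capturing Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $X$ be a set of $n$ points and $S$ a convex compact set in the plane, and let $1\le k\le n$.
 Axenovich and Ueckerdt proved that the homothetic copies of $S$ cut out at most
 $(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i$ subsets of $X$ of size $k$, where $a_i$ counts the subsets of size $i$ cut out by halfplanes.
 They also proved equality when $S$ is smooth and strictly convex and $X$ is in general position.

 We give a short proof of both statements.
 For each copy of $S$ with three points of $X$ on its boundary, we list these points counterclockwise from the lowest point of the copy.
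 This order yields a telescoping sum and a bijection, and the formula follows from the two.
 The proof uses neither Voronoi diagrams nor planar graphs.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a set of $n$ points in $\Real^2$ and $S$ is a non-empty convex compact subset of $\Real^2$.
An {\bf $S$-range}, or simply a \emph{range}, is a set $\lambda S+v$ with $\lambda>0$ and $v\in\Real^2$.
A range $A$ \emph{captures} the set $X\cap A$, and we call the non-empty captured sets \emph{hyperedges}.
The hyperedges of size $k$ form the {\bf $k$-uniform $S$-capturing hypergraph} $\cH(X,S,k)$, and we write $e_k$ for their number.
Thus $e_1=n$, while $e_2$ is the number of edges in the Delaunay graph of $X$ for the convex distance function given by $S$.

\subsection{Related work.}
When $S$ is a disc, $e_k$ is the number of regions in the order-$k$ Voronoi diagram of $X$, which was determined by Lee~\cite{Lee}.
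Axenovich and Ueckerdt~\cite{AU} treated all convex compact sets $S$.
They represent hyperedges by ranges of two types, count one type by an iterated deformation, and control multiple representations by outerplanar graphs.
Independently, Chevallier, Fruchard, Schmitt and Spehner~\cite{CFSS} extended Lee's formula to maximal families of convex pseudo-circles, by generalizing the dual of the order-$k$ diagram.
Bohler \textit{et al.}~\cite{BCKLPZ} counted the faces of abstract Voronoi diagrams of order $k$.

The vertices of such diagrams can also be counted by moving the points~\cite{Ard,CHHM}, or by deleting points and appealing to the case of order one~\cite{CS,BOP,BMM}.
In particular, Beyer, Min and Muller~\cite{BMM} give a concise treatment of circles on the sphere.
To get from vertices to regions, one then analyzes the diagram as a plane graph and applies Euler's formula.

The total number of captured sets is easier to bound.
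Even for pseudodiscs it is at most $\binom n0+\binom n1+\binom n2+\binom n3$, see~\cite{BHP,BPR}, because of the following classical fact.
A family \emph{shatters} a set $Q$ if every subset of $Q$ is the intersection of $Q$ with a member of the family.

\begin{theorem}[Perles--Sauer--Shelah~\cite{Sa,Sh}]\label{thm:sauer}
 A family of subsets of an $n$-element set that shatters no set of size $d+1$ has at most $\sum_{i=0}^d\binom ni$ members.
\end{theorem}

\subsection{Our results.}
We give a new proof of the main theorem of~\cite{AU}.
Let $a_i$ be the number of \emph{$i$-sets} of $X$, that is, of $i$-element subsets $Y$ such that some line strictly separates $Y$ from $X\setminus Y$.

\begin{theorem}[Axenovich and Ueckerdt~\cite{AU}]\label{thm:main}
 For every convex compact set $S$, every set $X$ of $n$ points and every $k\in\{1,\dots,n\}$,
 \[
  e_k\le (2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i .
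 \]
 If $S$ is nice and $X$ is in general position with respect to $S$, then the two sides are equal.
\end{theorem}

As in~\cite{AU}, $S$ is \emph{nice} if its boundary contains no segment and each boundary point lies on exactly one line that meets $S$ nowhere else.
\emph{General position} forbids three points of $X$ on a line and four points of $X$ on the boundary of a range.
The condition $k\le n$ is implicit in~\cite{AU}.
For larger $k$ there are no hyperedges, and the right-hand side can be negative.

Our proof looks at the lowest point of a range.
Assume that $S$ is nice and $X$ is in general position, and let $c_j$ be the number of ranges with three points of $X$ on the boundary and $j$ in the interior.
We show that
\[
 c_{k-2}=\sum_{i=1}^{k-1}\bigl(2(n-i)-a_i\bigr)
 \qquad\text{and}\qquad
 e_k=(n-k+1)+c_{k-2}.
\]
The first identity is a telescoping sum and the second is a bijection.
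Beyond elementary convexity, the only result that we use without proof is Theorem~\ref{thm:sauer}.

Several ingredients have a history.
The facts in Section~\ref{sec:nice} are known, and versions of them appear in~\cite{AU}.
For discs, our pair ranges and triple ranges correspond to the site events and circle events in Fortune's sweep~\cite{Fo} and its higher-order version~\cite{ZP}.
Counting cells of an arrangement by their extreme vertices, and balancing upward against downward steps along lines, are ideas familiar from the work of Clarkson~\cite{Cl}, Mulmuley~\cite{Mu} and Welzl~\cite{We}.
The use of Theorem~\ref{thm:sauer} follows~\cite{BHP,BPR}.
Our contribution is to combine these ideas into a direct count of the hyperedges.

Section~\ref{sec:nice} collects the geometric facts, two of which are proved in the Appendix.
The two identities are established in Sections~\ref{sec:triples} and~\ref{sec:relation}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

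\section{Nice shapes, general position and ranges through two points}\label{sec:nice}

We write $A^\circ$ for the interior of $A$.
A range \emph{passes through} the points of its boundary.
For distinct points $p,q$, let $pq$ be the segment between them, and let $L_{pq}$ and $R_{pq}$ be the open halfplanes to the left and to the right of the line directed from $p$ to $q$.
Two segments \emph{cross} if they are not parallel and share a point that is an endpoint of neither.

\begin{lemma}\label{lem:isets}
 If no three points of $X$ are collinear and $1\le i\le n-1$, then exactly $a_i$ ordered pairs $(p,q)$ of distinct points of $X$ satisfy $|X\cap L_{pq}|=i-1$.
\end{lemma}
\begin{proof}
 For an $i$-set $Y$, the unit vectors $u$ with $\langle u,y\rangle>\langle u,x\rangle$ for all $y\in Y$ and $x\in X\setminus Y$ form an open arc.
 These $a_i$ arcs are disjoint.
 They cover the unit circle except for the finitely many $u$ for which the $i$-th and $(i+1)$-st largest values of $\langle u,\cdot\rangle$ on $X$ coincide.
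 So there are exactly $a_i$ such $u$.
 For each of them, name the two tied points $p,q$ so that $u$ points towards $L_{pq}$.
 This is a bijection onto the pairs in the statement.
\end{proof}

\subsection{Nice shapes and general position.}
A convex compact set $S$ is nice if and only if it has non-empty interior and is
\begin{itemize}
 \item \emph{strictly convex}: a point strictly between two points of $S$ lies in $S^\circ$, and
 \item \emph{smooth}: there is only one supporting line at each boundary point.
\end{itemize}
In that case, a ray that starts at a boundary point $z$ and runs strictly on the side of the supporting line containing $S$ must meet $S^\circ$.
Otherwise a line separating the ray from $S^\circ$ would be a second supporting line at $z$.

\begin{lemma}\label{lem:reduction}
 Any $S$ and $X$ can be replaced by a nice shape and a set of $n$ points in general position with respect to it, so that none of the numbers $e_k$ and $a_i$ decreases.
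\end{lemma}

This is a perturbation argument, given in the Appendix.
Until the end of Section~\ref{sec:count}, we take $S$ to be nice and $X$ to be in general position.

\begin{lemma}\label{lem:crossing}
 Let $A$ and $B$ be ranges, $p,r\in A\setminus B^\circ$ and $q,s\in B\setminus A^\circ$.
 If $pr$ and $qs$ cross, then $A=B$.
\end{lemma}
\begin{proof}
 Take the crossing point, which lies in $A^\circ\cap B^\circ$, as the origin, and write $B=\lambda A+v$ with $\lambda>0$.
 After exchanging $p$ with $r$ or $q$ with $s$ as necessary, we have $v=\alpha p-\beta q$ with $\alpha,\beta\ge0$.
 Put $p'=\lambda p+v\in B$, $q'=(q-v)/\lambda\in A$ and $t=(\lambda+\alpha)/(1+\beta)$.
 Then
 \[
  tp=\frac{p'+\beta q}{1+\beta}\in B
  \qquad\text{and}\qquad
  \frac qt=\frac{\lambda q'+\alpha p}{\lambda+\alpha}\in A .
 \]
 As $p\notin B^\circ$ and $q\notin A^\circ$, we get $t\le 1$ and $1/t\le 1$, so $t=1$.
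 If $\beta>0$, then $p$ lies strictly between $p'$ and $q$, and hence in $B^\circ$.
 So $\beta=0$, and likewise $\alpha=0$.
 Thus $v=0$ and $\lambda=1$.
\end{proof}

\subsection{Ranges through two points.}
For ranges $A,B$ through two distinct points $p,q$, define
\[
 A\prec_{pq}B\quad\Longleftrightarrow\quad A\cap L_{pq}\subseteq B^\circ\ \text{ and }\ B\cap R_{pq}\subseteq A^\circ .
\]

\begin{lemma}\label{lem:order}
 The relation $\prec_{pq}$ is a strict linear order on the ranges through $p$ and $q$.
\end{lemma}
\begin{proof}
 The relation is clearly transitive, and it is irreflexive because each such range has a boundary point in $L_{pq}$.
 Let $A\ne B$.
 The set $A\setminus B^\circ$ cannot meet both halfplanes, since the segment between two such points would cross $pq$, contrary to Lemma~\ref{lem:crossing}.
 The same holds for $B\setminus A^\circ$.
 But each halfplane meets one of these two sets, namely in a point of $A\cup B$ farthest from the line on that side.
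 So, up to exchanging $A$ and $B$, the set $A\setminus B^\circ$ misses $L_{pq}$ and $B\setminus A^\circ$ misses $R_{pq}$.
 This says that $A\prec_{pq}B$.
\end{proof}

\begin{lemma}\label{lem:three}
 Exactly one range passes through any three non-collinear points $p,q,r$.
\end{lemma}

The proof is in the Appendix.
We denote this range by $S(p,q,r)$.
The definition of $\prec_{pq}$ now gives the following rules, as $A$ runs through the ranges through $p$ and $q$ in increasing order.
\begin{align}
 &\text{A point $x\in L_{pq}$ is outside $A$ before $S(p,q,x)$, and in $A^\circ$ after it.}\label{eq:enter}\\
 &\text{A point $x\in R_{pq}$ is in $A^\circ$ before $S(p,q,x)$, and outside $A$ after it.}\label{eq:leave}
\end{align}

\section{Pair ranges and triple ranges}\label{sec:count}

The {\bf tip} of a range $A$ is its unique lowest point, and the {\bf depth} of $A$ is $|X\cap A^\circ|$.
A {\bf triple range} is a range through three points of $X$.
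There are $\binom n3$ triple ranges, and $c_j$ of them have depth $j$.
We rotate $S$ and $X$ together so that
\begin{equation}\label{eq:generic}
 \text{the points of $X$ have distinct heights, and no triple range has its tip in $X$.}
\end{equation}
Since $S$ is smooth, this excludes only finitely many angles.
The \emph{first}, \emph{middle} and \emph{last} point of a triple range are its three boundary points in $X$, in counterclockwise order starting from the tip.

The ranges with a given tip $p\in X$ are the dilations of one range about $p$.
By strict convexity, each of them lies, apart from $p$, in the interior of all larger ones.
By smoothness, they cover all points higher than $p$.
So for each $q\in X$ higher than $p$, exactly one range with tip $p$ passes through $q$.
We call it a {\bf pair range} and denote it by both $S(p,q)$ and $S(q,p)$.
A hyperedge is {\bf anchored} if it is captured by some range whose tip is in $X$.

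\begin{lemma}\label{lem:anchored}
 There are exactly $n-k+1$ anchored hyperedges of size $k$ for $1\le k\le n$, and exactly $n-i$ pair ranges of depth $i-1$ for $1\le i\le n-1$.
\end{lemma}
\begin{proof}
 Let $p\in X$ have $m$ points of $X$ above it.
 A growing range with tip $p$ picks up these points one at a time, by~\eqref{eq:generic}.
 This gives one hyperedge of each size $1,\dots,m+1$ and one pair range of each depth $0,\dots,m-1$, all with lowest point $p$.
 As $p$ varies, $m$ takes each of the values $0,\dots,n-1$ once.
\end{proof}

\subsection{The number of triple ranges.}\label{sec:triples}

\begin{proposition}\label{prop:triples}
 For $0\le j\le n-2$,
 \[
  c_j=\sum_{i=1}^{j+1}\bigl(2(n-i)-a_i\bigr).
 \]
\end{proposition}
\begin{proof}
 Let $(p,q)$ be an ordered pair of distinct points of $X$.
 Its \emph{walk} is the sequence
 \[
  S(p,q)=A_0\prec_{pq}A_1\prec_{pq}\dots\prec_{pq}A_m ,
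 \]
 where $A_t=S(p,q,x_t)$, $t=1,\dots,m$, are all the triple ranges through $p$ and $q$ that come after $S(p,q)$.
 By~\eqref{eq:generic}, $A_0$ is not a triple range.
 Let $Z_0=X\cap A_0^\circ$.
 Obtain $Z_t$ from $Z_{t-1}$ by adding $x_t$ if $x_t\in L_{pq}$ (an \emph{up-step} at $A_t$), and by removing $x_t$ if $x_t\in R_{pq}$ (a \emph{down-step} at $A_t$).
 By~\eqref{eq:enter} and~\eqref{eq:leave}, each step changes the size by one, the smaller of $Z_{t-1}$ and $Z_t$ is $X\cap A_t^\circ$, and $Z_m=X\cap L_{pq}$.

 The steps at ranges of depth $j$ are therefore the steps between sizes $j$ and $j+1$.
 Among these, the number of up-steps minus the number of down-steps telescopes to
 \[
  \bigl[\,S(p,q)\text{ has depth at most }j\,\bigr]-\bigl[\,|X\cap L_{pq}|\le j\,\bigr],
 \]
 where a bracket is $1$ if the statement in it holds and $0$ otherwise.
 Each pair range starts two walks.
 So by Lemmas~\ref{lem:anchored} and~\ref{lem:isets}, the sum of this expression over all $(p,q)$ is $\sum_{i=1}^{j+1}(2(n-i)-a_i)$.
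 It remains to show that, over all walks, \emph{each triple range is the site of exactly two up-steps and one down-step}.

 Let $A$ be a triple range through $p,q\in X$.
 Its tip $o$ is lower than $p$ and $q$, so $o\in A\setminus S(p,q)$.
 Also, $o$ is not collinear with $p$ and $q$.
 Hence $S(p,q)\prec_{pq}A$ forces $o\in L_{pq}$, while $A\prec_{pq}S(p,q)$ forces $o\in R_{pq}$.
 Thus $A$ is on the walk of $(p,q)$ if and only if $o,p,q$ are in counterclockwise order.
 If $x,y,z$ are the first, middle and last point of $A$, then $A$ is on the walks of $(x,y)$, $(y,z)$ and $(x,z)$, and on no others.
 As $z\in L_{xy}$, $x\in L_{yz}$ and $y\in R_{xz}$, the first two walks step up at $A$ and the third steps down.
\end{proof}

\subsection{Relation between triple ranges and hyperedges.}\label{sec:relation}
For a triple range $A$, let $Y(A)$ be the set $X\cap A$ with the middle point of $A$ removed.
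If $A$ has depth $j$, then $|Y(A)|=j+2$.

\begin{proposition}\label{prop:bijection}
 The map $A\mapsto Y(A)$ is a bijection from the triple ranges to the hyperedges that are not anchored.
\end{proposition}
\begin{proof}
 Let $A$ be a triple range with tip $o$ and with first, middle and last point $x,y,z$.

 \medskip
 \emph{The set $Y(A)$ is a hyperedge.}
 We have $y\in L_{zx}$, and none of the ranges $S(z,x,w)$ with $w\in X\setminus\{x,y,z\}$ passes through $y$.
 Choose $y'\in A^\circ\cap L_{zx}$ so close to $y$ that the segment $yy'$ meets none of their boundaries, and let $A'=S(z,x,y')$.
 By~\eqref{eq:enter}, we have $A'\prec_{zx}A$ and $y\notin A'$, and each $S(z,x,w)$ comes either before both $A'$ and $A$ or after both.
 By~\eqref{eq:enter} and~\eqref{eq:leave}, $A'$ and $A$ then contain the same points $w$.
 So $A'$ captures $Y(A)$.

 \medskip
 \emph{The set $Y(A)$ is not anchored, and it determines $A$.}
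 Let $B\ne A$ be any range with $x,z\in B$ and $y\notin B^\circ$.
 The segments $oy$ and $xz$ cross, so Lemma~\ref{lem:crossing} forces $o\in B^\circ$.
 Hence the tip of $B$ is strictly lower than the tip of $A$.

 This applies to every range $B$ capturing $Y(A)$.
 The tip of such a range is thus lower than all points of $X\cap B=Y(A)$, so it is not in $X$.
 It also applies to every triple range $B\ne A$ with $Y(B)=Y(A)$.
 By symmetry, each of $A$ and $B$ would then have a lower tip than the other, so there is no such $B$.

 \medskip
 \emph{There are no further hyperedges.}
 We have found $\binom n3$ hyperedges that are not anchored.
 Lemma~\ref{lem:anchored} gives $\binom n2+\binom n1$ anchored ones, and the empty set is captured too.
 By Theorem~\ref{thm:sauer}, it suffices to check that the captured sets shatter no four points of $X$.
 If one of the four points is in the convex hull of the other three, then no range contains just those three.
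 Otherwise the points form two crossing segments $pr$ and $qs$, and by Lemma~\ref{lem:crossing} the subsets $\{p,r\}$ and $\{q,s\}$ cannot both occur.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}.}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
 For $k=1$ both sides equal $n$, so let $2\le k\le n$.
 If $S$ is nice and $X$ is in general position, then Lemma~\ref{lem:anchored} and Proposition~\ref{prop:bijection} give $e_k=(n-k+1)+c_{k-2}$.
 By Proposition~\ref{prop:triples},
 \[
  e_k=(n-k+1)+2(k-1)n-k(k-1)-\sum_{i=1}^{k-1}a_i=(2k-1)n-k^2+1-\sum_{i=1}^{k-1}a_i .
 \]
 For arbitrary $S$ and $X$, the replacement in Lemma~\ref{lem:reduction} does not decrease $e_k+\sum_{i=1}^{k-1}a_i$, and afterwards this quantity equals $(2k-1)n-k^2+1$.
 This proves the inequality.
\end{proof}

\section{Conclusions and remarks}

Once a downward direction is fixed, each hyperedge has exactly one name: a point, a pair or a triple of points of $X$.
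For this reason no correction for multiple representatives is needed.
The case $k=2$ needs no separate treatment either.
Proposition~\ref{prop:triples} with $j=0$ gives the number $2n-2-a_1$ of Delaunay triangles without showing that they form a triangulation.

The argument relies on having a range through every three non-collinear points, and on halfplanes appearing at the ends of the walks.
It therefore does not address the question from~\cite{AU} of how many hyperedges of size $k$ an arbitrary family of pseudodiscs can define.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
 If $A\prec_{pq}B$, then $A$ and $B$ share no boundary point in $L_{pq}\cup R_{pq}$.
 So uniqueness follows from Lemma~\ref{lem:order}.

 For $t\in[0,1]$, let $f_t$ be the linear function with $f_t(q-p)=t$ and $f_t(r-p)=1-t$.
 By strict convexity, $f_t$ attains its minimum on $S$ at a unique point $z_t$, and by compactness $z_t$ depends continuously on $t$.
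 Let $g(t)$ and $h(t)$ be the largest numbers with
 \[
  z_t+g(t)(q-p)\in S\qquad\text{and}\qquad z_t+h(t)(r-p)\in S .
 \]
 The functions $g$ and $h$ are upper semicontinuous because $S$ is compact, and lower semicontinuous because open chords of $S$ lie in $S^\circ$.
 Uniqueness of $z_t$ gives $g(0)=h(1)=0$.
 Smoothness gives $g(t)>0$ for $t>0$ and $h(t)>0$ for $t<1$.
 Hence $g(t)=h(t)>0$ for some $t$, and then the range $p+(S-z_t)/g(t)$ passes through $p$, $q$ and $r$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
 For each hyperedge $Y$, choose a map $\phi_Y(x)=\lambda_Yx+v_Y$ with $\lambda_Y>0$ such that $\phi_Y(S)$ captures $Y$.
 The finite set $F=\bigcup_Y\phi_Y^{-1}(X\setminus Y)$ is disjoint from $S$.
 For each $w\in F$, choose an affine function $\ell_w$ that is negative on $S$ and positive at $w$.
 For large $N$, the function
 \[
  \Phi(x)=\frac{\|x\|^2}{N}+\sum_{w\in F}\exp\bigl(N\ell_w(x)\bigr)
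 \]
 is less than $1$ on $S$ and greater than $1$ on $F$.
 It is differentiable and strictly convex, and it tends to infinity with $\|x\|$.
 Its minimum is less than $1$, so its gradient does not vanish where $\Phi=1$.
 Therefore $S'=\{x:\Phi(x)\le1\}$ is a nice shape.
 Each $\phi_Y(S')$ contains $Y$ in its interior and misses $X\setminus Y$.

 These finitely many conditions persist under all sufficiently small movements of the points of $X$, and so does the strict separation of each $i$-set by a line.
 Choose the new positions one at a time.
 Each time, avoid the positions already chosen, the lines through two of them, and the boundaries of the $S'$-ranges through three of them.
 By Lemma~\ref{lem:three} applied to $S'$, these are finitely many nowhere dense sets, so an arbitrarily small movement suffices.
 The resulting $n$ points are in general position with respect to $S'$, and every hyperedge and every $i$-set has been retained.
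\end{proof}

\end{document}
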